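\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\renewcommand{\L}{\mathcal L}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gap}{Gap}
\DeclareMathOperator{\mat}{mat}

\title{Coordinating Spot and Contract Supply Without Substitutability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A freight marketplace covers its loads by pricing them on a spot load board and assigning the unbooked ones to contracted drivers. The dynamic program that couples these decisions has exponentially many states. The known guarantee for $L$ loads, regret $O(\sqrt L+\gamma\log L)$, assumes independent spot outcomes and is informative only when contracts are nearly substitutable, that is, when $\gamma$ is small. We show that neither assumption is needed when carriers share a common price sensitivity. Our main result covers every contract family whose routes are the chains of a partial order. This includes lane-level contracts, regional contracts, and round trips on an arbitrary bipartite graph. For exponential booking curves, we solve the fully adaptive dynamic program to any additive error $\epsilon$ in randomized polynomial time. When carriers choose among loads by a multinomial logit model, so that spot outcomes are correlated, the regret is $O(\log L)$ for fixed market parameters. For arbitrary contract families, both guarantees hold with polynomially many calls to an integer programming solver. Every policy that prices loads separately has linear regret on a simple round-trip instance. With two different price sensitivities, or with late cancellations, sublinear regret is impossible in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
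\end{abstract}

\section{Introduction}

Digital freight marketplaces (DFMs) buy trucking capacity in two ways. Contracts signed months ahead provide drivers whom the DFM can route, and a spot load board lets independent carriers book single loads at posted prices. Whatever remains on the board at the deadline must be packed into contracted routes or covered at a premium. The right spot price for a load therefore depends on which other loads will remain. A return load is cheap to cover while its outbound partner is unbooked, and it becomes expensive once a carrier takes that partner.

\citet{KKL} formalized this coordination problem. Since the optimal dynamic program tracks a subset of the $L$ loads, they treat it as intractable and work with a fluid relaxation. Their Dual Frank Wolfe algorithm (DFW) gives each load a fixed shadow price and then prices it in isolation. Its regret is $O(\sqrt L+\gamma\log L)$, where $\gamma$ measures how far the contracts are from being perfect substitutes.

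This leaves open the markets in which routing constraints matter most. In a sparse network, $\gamma$ can be linear in $L$. They prove no bound on $\gamma$ for round-trip contracts, and on very sparse round-trip graphs their experiments show DFW losing to the status-quo heuristic. Their analysis also requires spot outcomes to be independent across loads, which fails when carriers choose among loads. They list correlation in sparse markets as an open problem.

We show that, under standard models of carrier choice, the dynamic program itself can be solved almost exactly. In these models the expected spot payments of a policy are essentially a relative entropy. A near-optimal policy therefore steers the unbooked set towards a Gibbs distribution whose energy is the optimal contract-assignment cost, and its shadow prices are logarithms of ratios of partition functions. For the contract families studied by \citet{KKL}, we show that these partition functions can be estimated in polynomial time. We call the resulting policy \emph{Gibbs Pricing}.

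\subsection{Main Contributions}

\paragraph{Solving the dynamic program.}
We consider \emph{chain contracts}, whose feasible routes are the chains of a partial order on the loads. For exponential booking curves with a common price sensitivity, Gibbs Pricing runs in polynomial time and its total expected cost is within $\epsilon$ of the best adaptive policy (Theorem~\ref{thm:main}). No assumption is made on substitutability, market size, or nondegeneracy.

\paragraph{Correlated spot outcomes.}
When carriers choose among loads by a multinomial logit model, the Bellman equation can no longer be made linear. We show that the nonlinear part of the cost is captured, up to a logarithmic error, by a function of the final number of bookings (Lemma~\ref{lem:count}). The regret is then $O(\log L)$ for a fixed cost scale, a fixed number of carrier segments, and booking probabilities bounded away from one (Theorem~\ref{thm:main}).

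\paragraph{Arbitrary contracts.}
For any family of feasible routes, the same guarantees hold, with small absolute constants, given polynomially many calls to an integer programming solver (Theorem~\ref{thm:general}). Such a solver is already needed to assign the unbooked loads.

\paragraph{Lower bounds.}
Every policy that prices loads separately has regret $\Omega(L)$ on a simple round-trip instance (Proposition~\ref{prop:decoupled}), so no choice of fixed shadow prices can repair DFW. Our spot model is narrower than the black-box model of \citet{KKL}, and some restriction is unavoidable. Two different price sensitivities already make regret $o(L)$ NP-hard, and so do late cancellations (Theorem~\ref{thm:hard}).

\subsection{Related Work}

The closest work is \citet{KKL}, from which we take the contract model and the idea of a Frank Wolfe iteration on shadow prices. \citet{AC} survey truckload procurement. \citet{CKWW} and \citet{CKW} analyze spot marketplaces through fluid approximations, the latter with carriers who choose among the posted jobs. Their focus is the spot channel, without a combinatorial assignment to committed capacity.

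In revenue management, fluid policies go back to \citet{GvR94,GvR97}. Re-optimization gives logarithmic or constant regret \citep{Jasin,WW}, and \citet{AR} prove the diffusion-scale optimality of a policy that steers sales along a bridge. These results keep the resources fixed and let their inventories grow. In our setting every load is unique, the network grows with $L$, and the fluid relaxation can be off by $\Omega(L)$.

The logarithmic transformation behind Lemma~\ref{lem:identity} is classical. \citet{GvR94} solve single-product pricing with exponential demand in closed form, and \citet{Todorov} and \citet{Gueant} linearize control problems with entropic costs. The resulting linear system is as large as the state space, so the transformation alone gives no efficient algorithm here. The proof of Lemma~\ref{lem:count} borrows the add-constant estimator of universal coding \citep{KT}.

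Our running-time and variance bounds rest on two theorems of \citet{CL}, stated in Fact~\ref{fact:CL}. They come from the recent solution of the problem of counting common bases of two matroids (see also \citealp{OpenAI}), which builds on log-concave polynomials \citep{ALOV,BH}. Our contribution on this side is the encoding of the contract cost, including its hard limit on the number of drivers, as a weight to which those theorems apply. The encoding uses the known ultrametric structure of gross substitutes \citep{RGP,HM}.

\section{Model}\label{sec:model}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, $S+u=S\cup\{u\}$ and $S-u=S\setminus\{u\}$, and $\mathbf 1_r$ for the $r$-th unit vector. For $x\ge0$ and $z>0$, let $D(x\|z)=x\ln(x/z)-x+z\ge0$, with $0\ln0=0$. An FPRAS estimates a number within a factor $e^{\pm\delta}$, with probability at least $3/4$, in time polynomial in the input size and $1/\delta$. Taking medians makes the failure probability exponentially small.

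\paragraph{Contracts.}
The contract side is that of \citet{KKL}. There is a set $\L$ of $L$ loads and there are $B\le L$ contracts. Each contract can execute one set from a downward-closed family $\A$ that contains all singletons. Load $\ell$ can also be sent to an alternate channel at cost $a_\ell>0$. The cost of covering $X\subseteq\L$ is
\[
C(X)=\min_{A_1,\dots,A_B\in\A}\ \sum_{\ell\in X\setminus(A_1\cup\dots\cup A_B)}a_\ell .
\]
Note that $0\le C(X+\ell)-C(X)\le a_\ell$. Let $A_{\max}=\max_{A\in\A}\sum_{\ell\in A}a_\ell$.

\paragraph{Spot marketplace.}
The board is open during $[0,1]$, and $S_t$ is the set of loads still on it at time $t$. Carriers belong to segments $r\in[R]$. Segment $r$ visits the board at a piecewise-constant Poisson rate $\rho_r(t)$. Put $N_r(t)=\int_t^1\rho_r$ and $n_r=N_r(0)>0$. The segment has attraction $w_{\ell r}\ge0$ to load $\ell$, and $L_r\ge1$ counts the loads with $w_{\ell r}>0$. Sums over $(\ell,r)$ omit pairs with $w_{\ell r}=0$. If it is offered prices $p_{\ell r}\in[-\infty,\infty)$, the segment books $\ell\in S_t$ at rate $\rho_r(t)x_{\ell r}$, where
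\begin{equation}\label{eq:choice}
x_{\ell r}=\frac{w_{\ell r}e^{kp_{\ell r}}}{1+c_r\sum_{j\in S_t}w_{jr}e^{kp_{jr}}},\qquad c_r\in\{0,1\}.
\end{equation}
The DFM then pays $p_{\ell r}$. The price sensitivity $k>0$ is common to all segments. There are two cases.
\begin{itemize}
\item \textbf{Exponential curves} ($c_r=0$). Each load is booked at a rate that is log-linear in its own price.
\item \textbf{Logit choice} ($c_r=1$). A visiting carrier picks one load or leaves, according to a multinomial logit model. If $L_r=1$, this is a sigmoid acceptance curve, the form that \citet{KKL} fit to data.
\end{itemize}
Segments can represent carrier locations or lead-time windows, and prices may depend on the segment. If no two segments are interested in the same load at the same time, one public price per load suffices.

Our bounds involve the quantities
\[
\eta_r=\ln\Big(1+c_r\sum_\ell w_{\ell r}e^{ka_\ell}\Big),\qquad \kappa_r=\eta_r(2+\eta_r).
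\]
For exponential curves, $\kappa_r=0$. For logit choice, $e^{-\eta_r}$ is the probability that a carrier books nothing when every load is offered at its alternate cost.

\paragraph{Benchmark.}
A policy sets prices, bounded from above, using the entire history and private randomness. Its cost is the expectation of its payments plus $C(S_1)$. Let $\opt$ be the infimum of this cost over all policies. The regret of a policy with cost $\alg$ is $\alg-\opt$.

Given a tolerance $\epsilon$, ``polynomial'' means polynomial in the input length, $k\max_\ell a_\ell$ and $1/(k\epsilon)$. We count arithmetic operations, including $\exp$ and $\ln$. A polynomial-time policy performs polynomially many operations, and changes prices polynomially often, over the whole horizon.

\section{Warm-up: Pricing Loads Separately}\label{sec:warmup}

Call a policy \emph{decoupled} if the price of each load depends only on the time, the history of that load, and independent randomness of its own. DFW is decoupled. So is the status-quo Load Bifurcation Algorithm, which reserves some loads for contracts in advance. So is every policy in the minimization (1) of \citet{KKL}.

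\begin{exmp}\label{ex:pairs}
There are $L/2$ disjoint pairs of loads and $B=L/4$ contracts. A contract can execute one load or one pair. All alternate costs are $20$. There is one exponential segment, with $k=1$, $\rho\equiv1$ and $w_\ell=e^{-9}$.
\end{exmp}

\begin{proposition}\label{prop:decoupled}
In Example~\ref{ex:pairs}, every decoupled policy has regret at least $L/3-15\sqrt L$.
\end{proposition}

The DFM would like each pair to be booked entirely or not at all, since a stranded load wastes half a contract. A decoupled policy can achieve this only by deciding in advance which pairs go to the spot market, and then it gives up the benefit of letting carriers choose. An adaptive policy can offer a modest price for both loads and raise the price of one as soon as the other is booked. For large $L$, decoupling costs about $7\%$ more here. Shadow prices must therefore respond to the state of the board.

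\section{Gibbs Pricing}\label{sec:alg}

We first rewrite spot payments as an entropy plus a congestion term. We then solve the entropy part exactly and control the congestion term through the number of bookings. Outside the statements of Theorems~\ref{thm:main} and~\ref{thm:general}, we measure money in units of $1/k$, so that $k=1$.

\subsection{Preliminaries and Assumptions}

\begin{assumption}[Chain Contracts]\label{as:chain}
There is a given partial order $\prec$ on $\L$ such that $\A$ is the family of its chains (totally ordered subsets).
\end{assumption}

Here $j\prec\ell$ means that a driver can execute $\ell$ after $j$. The order can be arbitrarily sparse. The assumption enters only through the next lemma.

\begin{lemma}\label{lem:chain}
Suppose Assumption~\ref{as:chain} holds. For $S\subseteq\L$ and $v\in\R_+^S$, let
\[
W(S,v)=\sum_{X\subseteq S}e^{-C(X)}\prod_{\ell\in S\setminus X}v_\ell ,
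\]
and draw $X$ with probability proportional to its term.
\begin{enumerate}
\item[(a)] An optimal contract assignment can be computed in polynomial time. Moreover, $W(S,v)$ has an FPRAS whose running time is polynomial in $L$, $A_{\max}$, $\max_{v_\ell>0}|\ln v_\ell|$ and $1/\delta$.
\item[(b)] For every $\alpha\in\R^S$, we have $\Var\big(\sum_{\ell\in S\setminus X}\alpha_\ell\big)\le e^{A_{\max}}\sum_{\ell\in S}\alpha_\ell^2\Pr(\ell\notin X)$.
\end{enumerate}
\end{lemma}

The function $C$ is in general neither submodular nor supermodular: loads on a common route are complements, while all loads compete for the same $B$ drivers. The proof represents each load by two elements. On the doubled ground set, $-C$ extends, up to a constant, to a monotone gross substitutes function.

\subsection{The Entropy Problem and Its Dual}

We use booking rates as controls. Write $x_r=\sum_\ell x_{\ell r}$. Inverting \eqref{eq:choice} gives
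\begin{equation}\label{eq:price}
p_{\ell r}=\ln(x_{\ell r}/w_{\ell r})-\ln(1-c_rx_r).
\end{equation}
The second term contributes a congestion cost $-x_r\ln(1-c_rx_r)$ per visit. If $c_r=0$, set $\psi_r\equiv0$. If $c_r=1$, set $\psi_r(x)=-x\ln(1-x)$ for $x\le\bar x_r:=\eta_r/(1+\eta_r)$, and continue $\psi_r$ along its tangent for $x>\bar x_r$.

In both cases $\psi_r$ is convex and continuously differentiable, $\psi_r(0)=0$, and $0\le\psi_r'\le\Theta_r:=\eta_r+\ln(1+\eta_r)$. For logit choice, $x\psi_r''(x)=x/(1-x)+x/(1-x)^2\le\kappa_r$ on $(0,\bar x_r)$. Hence $\kappa_rx\ln x-\psi_r(x)$ is convex, that is,
\begin{equation}\label{eq:smooth}
\psi_r(x)\le\psi_r(z)+\psi_r'(z)(x-z)+\kappa_rD(x\|z)\qquad(x\ge0,\ z>0).
\end{equation}

A \emph{control} is any bounded predictable process $x_{\ell r}(t)\ge0$ that vanishes when $\ell$ is off the board or $w_{\ell r}=0$. Under it, segment $r$ books $\ell$ at rate $\rho_rx_{\ell r}$. We do not require $x_r<1$. The cost of a control is
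\[
J(x)=\E\bigg[\int_0^1\sum_r\rho_r\Big(\sum_\ell x_{\ell r}\ln\frac{x_{\ell r}}{w_{\ell r}}+\psi_r(x_r)\Big)dt+C(S_1)\bigg].
\]

\begin{lemma}\label{lem:relax}
We have $\opt=\inf_xJ(x)$. Every control $x$ can be converted, with polynomial overhead, into a policy of cost at most $J(x)$.
\end{lemma}

When a control asks for more bookings than the market can cheaply supply, the policy sends the excess to the alternate channel. As is usual in logit models, prices may be negative. The proof shows that using only nonnegative prices costs at most an additional $\sum_{\ell,r}n_rw_{\ell r}(a_\ell+1)$, where $n_rw_{\ell r}$ bounds the expected number of carriers who would haul $\ell$ for free.

Now fix functions $g_r:\{0,\dots,L\}\to\R$, which will stand in for the congestion cost. A state $(S,m)$ lists the remaining loads and the number of bookings made by each segment. A map $\sigma:S\to\{0,1,\dots,R\}$ records which segment eventually books each load, with $0$ meaning unbooked. For $N\in\R_+^R$, define
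\begin{equation}\label{eq:Z}
Z(S,m;N)=\sum_{\sigma}\exp\Big(-C(\sigma^{-1}(0))-\sum_rg_r\big(m_r+|\sigma^{-1}(r)|\big)\Big)\prod_{\ell:\,\sigma(\ell)\ne0}\frac{N_{\sigma(\ell)}\,w_{\ell\sigma(\ell)}}{e}.
\end{equation}
Let $Z_t(S,m)=Z(S,m;N(t))$ and $Z^g=Z_0(\L,0)$. The \emph{Gibbs control} is
\[
x^g_{\ell r}(t,S,m)=\frac{w_{\ell r}}{e}\cdot\frac{Z_t(S-\ell,m+\mathbf 1_r)}{Z_t(S,m)}.
\]
Let $M_r(t)$ count the bookings of segment $r$ up to time $t$, and let $M_r=M_r(1)$.

\begin{lemma}\label{lem:identity}
For any real-valued terminal cost $C$ and any control $x$,
\begin{equation}\label{eq:identity}
J(x)=-\ln Z^g+\E\int_0^1\sum_{r,\,\ell\in S_t}\rho_rD(x_{\ell r}\|x^g_{\ell r})\,dt+\sum_r\E\bigg[\int_0^1\rho_r\psi_r(x_r)\,dt-g_r(M_r)\bigg].
\end{equation}
If $x^g$ is run from state $(S,m)$ at time $t$, then each outcome $\sigma$ has probability proportional to its term in $Z_t(S,m)$. Given $\sigma$, the booking times are independent, and those of segment $r$ have density $\rho_r/N_r(t)$ on $[t,1]$.
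\end{lemma}

For exponential curves, taking $g=0$ shows that the Gibbs control is optimal and that $\opt=-\ln Z^0$. Under logit choice the last term of \eqref{eq:identity} depends on the whole path. The next lemma replaces it by a function of the final count. Let $\Psi_r(m)=n_r\psi_r(m/n_r)$.

\begin{lemma}\label{lem:count}
Fix a segment $r$.
\begin{enumerate}
\item[(a)] Every control satisfies $\E\int_0^1\rho_r\psi_r(x_r)\,dt\ge\E\Psi_r(M_r)-\kappa_r(\frac32\ln L_r+2)$.
\item[(b)] Every Gibbs control satisfies $\E\int_0^1\rho_r\psi_r(x^g_r)\,dt\le\E\Psi_r(M_r)+\kappa_r(\frac12\ln L_r+1)$.
\end{enumerate}
\end{lemma}

Neither bound depends on the contracts, and neither requires $M_r$ to be concentrated. The lemma suggests the choice $g=\Psi$, which we use in Section~\ref{sec:general}. To apply Lemma~\ref{lem:chain}, we instead use a tangent of $\Psi$. For $\theta\in\prod_r[0,\Theta_r]$, let
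\[
g_r(m)=\theta_rm-\Psi_r^*(\theta_r),\qquad\text{where }\Psi_r^*(\theta_r)=\sup_{m\ge0}\{\theta_rm-\Psi_r(m)\},
\]
and write $Z^\theta$ and $x^\theta$ for $Z^g$ and $x^g$. Since $\psi_r(x)\ge\theta_rx-\Psi_r^*(\theta_r)/n_r$ and $\E\int\rho_rx_r\,dt=\E M_r$, the last term of \eqref{eq:identity} is nonnegative. This gives the dual bound
\begin{equation}\label{eq:dual}
\opt\ge\max_\theta\ (-\ln Z^\theta).
\end{equation}
With $v_\ell(t)=\sum_rN_r(t)w_{\ell r}e^{-1-\theta_r}$, the Gibbs control becomes
\begin{equation}\label{eq:shadow}
x^\theta_{\ell r}=w_{\ell r}\,e^{\lambda_\ell(t,S)-1-\theta_r},\qquad \lambda_\ell(t,S)=\ln\frac{W(S-\ell,v(t))}{W(S,v(t))}.
\end{equation}
Thus $\lambda_\ell(t,S)$ is a state-dependent shadow price for load $\ell$, and $\theta_r$ is a shadow price for the attention of segment $r$. Only congestion is dualized. The contract cost $C$ is kept exactly.

\subsection{Algorithm}

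Let $\bar m_r(\theta)$ be the mean of $M_r$ under $x^\theta$. By Lemma~\ref{lem:identity}, it equals $n_r\sum_\ell x^\theta_{\ell r}$ evaluated at the initial state.

\begin{algo}[Gibbs Pricing]\label{algo}
The iteration count $I$, the estimation accuracy and the time grid are set in the proofs of Lemma~\ref{lem:implement} and Theorem~\ref{thm:main}.
\begin{enumerate}
\item \textbf{Price congestion.} Start from $\theta^0=0$ and put $s=I^{-1/2}$. For $j=0,\dots,I-1$, compute an estimate $\hat m\in[0,L]^R$ of $\bar m(\theta^j)$ and set $\theta_r^{j+1}=(1-s)\theta_r^j+s\Psi_r'(\hat m_r)$. Pick $\theta$ uniformly from $\theta^0,\dots,\theta^{I-1}$.
\item \textbf{Price loads.} At each grid time, and whenever a load leaves the board, estimate the shadow prices $\lambda_\ell(t,S_t)$ using Lemma~\ref{lem:chain}(a). Convert the rates \eqref{eq:shadow} into prices using Lemma~\ref{lem:relax}.
\item \textbf{Assign contracts.} At time $1$, cover the unbooked loads optimally.
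\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:implement}
Suppose $0\le g_r(m+1)-g_r(m)\le\Theta_r$ for all $r$ and $m$. Given an FPRAS for \eqref{eq:Z} at vectors $N$ with polynomially bounded $|\ln N_r|$, one can run in polynomial time a control $\hat x$ with $J(\hat x)\le J(x^g)+\epsilon$.
\end{lemma}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as:chain}, for every $\epsilon>0$, Algorithm~\ref{algo} runs in polynomial time and satisfies
\[
\alg-\opt\le\epsilon+\frac1k\sum_{r=1}^R\kappa_r\Big(\frac12\ln L_r+1+e^{kA_{\max}}\Big).
\]
In particular, $\alg-\opt\le\epsilon$ when all booking curves are exponential.
\end{theorem}

Theorem~\ref{thm:main} has no substitutability term and no $\sqrt L$ term. For exponential curves it solves the dynamic program, with any number of segments and polynomial dependence on all parameters. For logit choice with bounded $R$, $\kappa_r$ and $kA_{\max}$, the regret is $O(\log L)/k$. If only the attractions are bounded in place of $\kappa_r$, then $\kappa_r=O(\log^2L)$ and the regret is $O(\log^3L)/k$.

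The constant $e^{kA_{\max}}$ can be very large. It is a worst-case bound on the ratio $\Var(M_r)/\E M_r$ under $x^\theta$, and the proof uses only this ratio. The next theorem removes it.

\subsection{Arbitrary Contracts}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $\A$ be any family whose membership can be tested in polynomial time. For every $\epsilon>0$, there is a policy that runs in polynomial time, given an oracle for $0$--$1$ integer programming, and satisfies
\[
\alg-\opt\le\epsilon+\frac1k\sum_{r=1}^R\kappa_r(2\ln L_r+3).
\]
\end{theorem}

The policy is the Gibbs control with $g=\Psi$. Its regret bound does not depend on $\A$ or $B$ at all. Thus the stochastic dynamic problem reduces, at a logarithmic loss, to polynomially many deterministic integer programs.

\subsection{A Common Price Sensitivity Is Needed}

\begin{theorem}\label{thm:hard}
Consider round-trip contracts (Section~\ref{sec:apps}) with unit alternate costs and exponential curves. Extend the model in one of two ways:
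\begin{enumerate}
\item[(i)] there are two segments with different price sensitivities; or
\item[(ii)] loads are cancelled independently, with known probabilities, after the board closes and before contracts are assigned.
\end{enumerate}
There is a constant $c>0$ such that, in either case, no polynomial-time policy has regret at most $cL$ on all instances unless $\mathrm{NP}=\mathrm{RP}$. This holds even when all sensitivities, attractions and probabilities are fixed constants.
\end{theorem}

Hence the substitutability term of \citet{KKL} cannot be removed for general spot models. Part (ii) bears on their question about late cancellations: these turn a problem solvable to within $\epsilon$ into one that is hard to solve to within $cL$.

\section{Applications}\label{sec:apps}

All three contract families of \citet{KKL} satisfy Assumption~\ref{as:chain}.

\subsection{Lane-Level Contracts}
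Each contract executes a single load, so the order is empty. Here $\gamma=0$ and the bound for DFW is $O(\sqrt L)$. Theorem~\ref{thm:main} gives regret $\epsilon$ for exponential curves, and logarithmic regret when the loads compete for the same logit carriers.

\subsection{Bipartite Round-Trip Contracts}
A bipartite graph records which outbound loads can be paired with which return loads, and a contract executes one load or one such pair. Set $j\prec\ell$ when $j$ is outbound and $\ell$ is a compatible return. This is a partial order because no load has both a predecessor and a successor. Theorem~\ref{thm:main} therefore applies to every bipartite graph. In particular, Gibbs Pricing has regret $\epsilon$ in Example~\ref{ex:pairs}.

\subsection{Regional Contracts}
Each load has an area and a time interval, and a contract executes non-overlapping loads from one area. Set $j\prec\ell$ when the two loads share an area and $j$ ends before $\ell$ begins.

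Repositioning times can be included exactly. Suppose each area has one domicile and one shift, each load has a fixed appointment and can be served within that shift, and travel times satisfy the triangle inequality. Then the relation ``a driver who finishes $j$ can reach $\ell$ on time'' is transitive, so Theorem~\ref{thm:main} still applies. Caps on total driving time and overlapping domiciles can break the chain structure. Theorem~\ref{thm:general} covers them.

\section{Conclusion}

When carriers share a price sensitivity, coordinating spot and contract supply reduces to a counting problem, and for chain contracts that problem is tractable. The resulting policy is optimal up to $\epsilon$ for exponential curves and has logarithmic regret under logit choice, however sparse the contract network is.

Our results are theoretical. The counting subroutine has a high polynomial degree, and we have not run experiments. Several questions remain. Can the constant $e^{kA_{\max}}$ be removed without an integer programming oracle? What is achievable when the number of logit segments is linear in $L$, where our bounds are also linear? What if segments that are active at the same time must see the same prices?

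\appendix
\section{Missing Proofs for Section~\ref{sec:alg}}

Throughout, $\Theta=\max_r\Theta_r$.

\subsection{Proof of Lemma~\ref{lem:chain}}

We first state the results that we use. Let $\mu:2^U\to\R_+$ have downward-closed support. For $T$ in the support and $u\notin T$, put $b_u(T)=\mu(T+u)/\mu(T)$. Say that $\mu$ has \emph{curvature} $\chi$ if, for every such $T$, the matrix indexed by $U\setminus T$ with entries
\[
b_ub_{u'}-\frac{\mu(T+u+u')}{\mu(T)}\quad(u\ne u'),\qquad b_u^2-\chi b_u\quad(u=u')
\]
is positive semidefinite. Curvature $1$ implies curvature $0$.

\begin{fact}[{\citealp[Section~1.2]{CL}}]\label{fact:CL}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\mu,\nu$ have downward-closed supports and curvature $0$. Suppose we have evaluation oracles for both, and a bound $\mathcal R$ on the ratio of the largest to the smallest nonzero value of each. Then $\sum_{T\subseteq U}\mu(T)\nu(U\setminus T)$ has an FPRAS that uses $\mathrm{poly}(|U|,\ln\mathcal R,1/\delta)$ arithmetic operations and oracle calls.
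\item[(b)] Let $\mu,\nu$ be positive on $2^U$. Suppose $\mu$ has curvature $1$ and $T\mapsto\nu(U\setminus T)$ has curvature $0$. If $T$ is drawn with probability proportional to $\mu(T)\nu(T)$, then every $f:2^U\to\R$ satisfies
\[
\Var f(T)\le\E\sum_{u\notin T}\frac{\mu(T+u)}{\mu(T)}\big(f(T+u)-f(T)\big)^2 .
\]
\end{enumerate}
\end{fact}

\begin{fact}[\citealp{LLN,RGP}]\label{fact:GS}
In a bipartite graph with nonnegative edge weights, let $\omega(T)$ be the maximum weight of a matching whose left vertices lie in $T$. Then $\omega$ has the gross substitutes property. In particular it is submodular, and for distinct $u,u',u''\notin T$,
\[
\omega(T+u+u')+\omega(T+u'')\le\max\big\{\omega(T+u+u'')+\omega(T+u'),\ \omega(T+u'+u'')+\omega(T+u)\big\}.
\]
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
\textbf{Step 1 (Doubling the loads).} Let $U=\{\ell^{\rm out},\ell^{\rm spot}:\ell\in S\}$. Form a bipartite graph with right side $S$, whose left side consists of $U$ and $B$ drivers. Join $\ell$ by edges of weight $A_{\max}$ to every driver, to $\ell^{\rm spot}$, and to $j^{\rm out}$ for every $j\prec\ell$. Also join $\ell$ to $\ell^{\rm out}$ with weight $A_{\max}-a_\ell\ge0$. For $T\subseteq U$, let $\omega(T)$ be the maximum weight of a matching whose left vertices are drivers or lie in $T$. Fact~\ref{fact:GS} applies to $\omega$, by including the drivers in the base set, and
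\begin{equation}\label{eq:marginal}
0\le\omega(T+u)-\omega(T)\le A_{\max}.
\end{equation}
For $X\subseteq S$, let $T_X=\{\ell^{\rm out}:\ell\in X\}\cup\{\ell^{\rm spot}:\ell\in S\setminus X\}$. We claim that
\begin{equation}\label{eq:encode}
\omega(T_X)=A_{\max}|S|-C(X).
\end{equation}

Take an optimal assignment for $X$, consisting of disjoint chains in $X$. Match the first load of each chain to a driver, and each later load to the out-copy of its predecessor. Match the other loads of $X$ to their own out-copies, and the loads outside $X$ to their spot-copies. This proves ``$\ge$''.

Conversely, take an optimal matching. We may assume that each $\ell\notin X$ is matched to $\ell^{\rm spot}$, since that edge has the largest possible weight and $\ell^{\rm spot}$ has no other neighbor. The matched edges $(j^{\rm out},\ell)$ with $j\ne\ell$ then split $X$ into chains. Compare the matching with the weight $A_{\max}|S|$, according to the first load $\ell$ of each chain.
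\begin{itemize}
\item If $\ell$ is matched to a driver, nothing is lost. There are at most $B$ such chains, and we give them to contracts.
\item If $\ell$ is matched to $\ell^{\rm out}$, the chain is $\{\ell\}$ and the loss is $a_\ell$.
\item If $\ell$ is unmatched, the loss is $A_{\max}$, which is at least the alternate cost of the chain.
\end{itemize}
The total loss is therefore at least the cost of this assignment. This proves \eqref{eq:encode}, and shows that an optimal matching yields an optimal assignment.

\textbf{Step 2 (Curvature).} We show that $\mu=e^\omega$ has curvature $1$. Fix $T$. For distinct $u,u'\notin T$, put
\[
d(u,u')=\omega(T+u)+\omega(T+u')-\omega(T)-\omega(T+u+u'),\qquad d(u,u)=\omega(T+u)-\omega(T).
\]
Submodularity and monotonicity give $0\le d(u,u')\le d(u,u)$. Fact~\ref{fact:GS} gives $d(u,u')\ge\min\{d(u,u''),d(u',u'')\}$. So for each $h\ge0$, the relation $d(u,u')>h$ is symmetric and transitive. Its indicator matrix is a direct sum of all-ones blocks and a zero block, and is positive semidefinite. Integrating against $e^{-h}dh$ shows that the matrix $(1-e^{-d(u,u')})$ is positive semidefinite. Multiply row $u$ and column $u$ by $b_u=e^{d(u,u)}$. The off-diagonal entries become $b_ub_{u'}-\mu(T+u+u')/\mu(T)$ and the diagonal entries become $b_u^2-b_u$, as required.

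\textbf{Step 3 (Counting).} Let $\mu'(T)=\mu(T)$ if $|T|\le|S|$, and $\mu'(T)=0$ otherwise. This weight has curvature $0$: the matrix is unchanged for $|T|\le|S|-2$, equals $bb^\top$ for $|T|=|S|-1$, and vanishes for $|T|=|S|$.

Let $\nu(T)$ be a product over loads. The factor of $\ell$ is $1$ if $\ell^{\rm out}\notin T$, is $v_\ell$ if $T$ contains $\ell^{\rm out}$ but not $\ell^{\rm spot}$, and is $0$ if $T$ contains both. The support is downward closed. The curvature-$0$ matrix is block diagonal, and each nonzero block is $(v_\ell,1)^\top(v_\ell,1)$. So $\nu$ has curvature $0$.

If $\mu'(T)\nu(U\setminus T)>0$, then $T$ contains a copy of every load and $|T|\le|S|$, so $T=T_X$ for some $X$. By \eqref{eq:encode},
\[
\sum_T\mu'(T)\nu(U\setminus T)=e^{A_{\max}|S|}\,W(S,v).
\]
Evaluating $\mu'$ is a matching problem, so Fact~\ref{fact:CL}(a) proves part (a).

\textbf{Step 4 (Variance).} For $q\in(0,1]$, let $\nu_q(T)$ be a product over loads. The factor of $\ell$ is $1$ if $T$ contains only the out-copy of $\ell$, is $v_\ell+q$ if it contains only the spot-copy, and is $q$ otherwise. The curvature-$0$ matrices of $T\mapsto\nu_q(U\setminus T)$ are block diagonal. The $1\times1$ blocks are squares. Each $2\times2$ block has diagonal entries $q^{-2}$ and $(v_\ell+q)^2q^{-2}$, and off-diagonal entry $(v_\ell+q)q^{-2}-1\ge0$, so it is positive semidefinite.

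Apply Fact~\ref{fact:CL}(b) to $\mu$, $\nu_q$ and $f(T)=\sum_\ell\alpha_\ell\mathbf 1\{\ell^{\rm out}\notin T\}$. By \eqref{eq:marginal},
\[
\Var f(T)\le e^{A_{\max}}\sum_\ell\alpha_\ell^2\Pr(\ell^{\rm out}\notin T).
\]
As $q\to0$, the law of $T$ converges to that of $T_X$, by \eqref{eq:encode}. This proves part (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:relax}}

\begin{proof}
A policy induces a control through \eqref{eq:choice}. By \eqref{eq:price} and the bound $\psi_r(x)\le-x\ln(1-c_rx)$, its cost is at least $J(x)$. So $\opt\ge\inf J$.

Conversely, fix a control $x$. If $c_r=0$ or $x_r\le\bar x_r$, offer segment $r$ the prices \eqref{eq:price}. The payment rate then equals the corresponding integrand of $J$.

Otherwise put $\pi_\ell=x_{\ell r}/x_r$ and offer the prices that produce the rates $\bar x_r\pi_\ell$. In addition, use private randomness to withdraw load $\ell$ at rate $\rho_r(x_r-\bar x_r)\pi_\ell$. A withdrawn load is never offered again and is reported to the control as booked by $r$. We charge it $a_\ell$, which bounds its effect on $C$. The reported process has exactly the law of the control, so it remains to compare cost rates.

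Let $h=\sum_\ell\pi_\ell\ln(\pi_\ell/w_{\ell r})$ and $\phi(y)=yh+y\ln y+\psi_r(y)$, which is convex. The control pays at rate $\rho_r\phi(x_r)$, and the policy is charged at rate $\rho_r[\phi(\bar x_r)+(x_r-\bar x_r)\sum_\ell\pi_\ell a_\ell]$. By Jensen's inequality and $e^\eta-1\le\eta e^{1+\eta}$,
\[
\sum_\ell\pi_\ell a_\ell\le h+\ln\sum_\ell w_{\ell r}e^{a_\ell}=h+\ln(e^{\eta_r}-1)\le h+1+\eta_r+\ln\eta_r=\phi'(\bar x_r).
\]
Convexity of $\phi$ now shows that the policy is charged no more than the control.

To avoid negative prices, also replace by withdrawals every actual booking rate $x'_{\ell r}$ that is below $w_{\ell r}$. By \eqref{eq:price}, the remaining prices are nonnegative and no larger than before. Each replacement adds a cost rate of at most $\rho_rx'_{\ell r}(a_\ell+\ln(w_{\ell r}/x'_{\ell r}))\le\rho_rw_{\ell r}(a_\ell+1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:identity}}

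\begin{proof}
Differentiating \eqref{eq:Z} gives
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial N_r}Z(S,m;N)=\sum_{\ell\in S}\frac{w_{\ell r}}e\,Z(S-\ell,m+\mathbf 1_r;N).
\end{equation}
Let $V_t=-\ln Z_t(S_t,M(t))$, which is bounded. Between bookings, $V_t$ increases at rate $\sum_{\ell,r}\rho_rx^g_{\ell r}$. When segment $r$ books $\ell$, it jumps by $-1-\ln(x^g_{\ell r}/w_{\ell r})$. Also $V_0=-\ln Z^g$ and $V_1=C(S_1)+\sum_rg_r(M_r)$. Compensating the jumps gives
\[
\E\Big[C(S_1)+\sum_rg_r(M_r)\Big]=-\ln Z^g+\E\int_0^1\sum_{r,\,\ell\in S_t}\rho_r\Big(x^g_{\ell r}-x_{\ell r}-x_{\ell r}\ln\frac{x^g_{\ell r}}{w_{\ell r}}\Big)dt .
\]
Substituting this into the definition of $J$ proves \eqref{eq:identity}.

Under $x^g$, the density of a path with bookings $(\ell_i,r_i,t_i)$ is the product of the booking rates and of the probabilities of no booking in between. By \eqref{eq:deriv}, the probability of staying in a state $(S',m')$ from time $t'$ to time $t''$ is $Z_{t''}(S',m')/Z_{t'}(S',m')$. The product telescopes to
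\[
\frac{Z_1(S_1,M)}{Z_t(S,m)}\prod_i\frac{\rho_{r_i}(t_i)\,w_{\ell_ir_i}}e .
\]
For fixed $\sigma$ this factorizes over the booking times, and integrating them out gives the term of $\sigma$ in $Z_t(S,m)$, divided by $Z_t(S,m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

\begin{proof}
We drop the subscript $r$, except in $L_r$. Thus $x$ denotes the total rate $x_r$.

\textbf{Part (a).} Let $\beta=n/L_r$ and $\tau(t)=\beta+\int_0^t\rho$. Define the running estimate $z_t=(M(t)+1)/\tau(t)$ and the potential $\Phi_t=\tau(t)\psi(z_t)$. Between bookings of this segment, $\Phi_t$ changes at rate $\rho[\psi(z_t)-z_t\psi'(z_t)]$. By \eqref{eq:smooth}, its jump at the $j$-th booking is at most
\[
\psi'(z_{t-})+\kappa D(j+1\|j)\le\psi'(z_{t-})+\frac{\kappa}{2j}.
\]
There are at most $L_r$ bookings, and they occur at rate $\rho x$. Hence
\begin{align*}
\E\Phi_1-\Phi_0&\le\E\int_0^1\rho\big[\psi(z_t)+\psi'(z_t)(x-z_t)\big]dt+\frac\kappa2(1+\ln L_r)\\
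&\le\E\int_0^1\rho\psi(x)\,dt+\frac\kappa2(1+\ln L_r),
\end{align*}
where the second step uses convexity.

Next, $z_1$ is the weighted average of $M/n$ and $1/\beta$, with weights $n$ and $\beta$. Apply \eqref{eq:smooth} at $z=z_1$ to these two points and add with the same weights. The linear terms cancel, which leaves
\[
\Psi(M)+\Phi_0-\Phi_1\le\kappa\Big[M\ln\frac{M}{nz_1}+\ln\frac1{\beta z_1}\Big]\le\kappa\ln(L_r+1).
\]
Here we used $\frac M{nz_1}=\frac M{M+1}\cdot\frac{L_r+1}{L_r}\le1$ and $\frac1{\beta z_1}=\frac{L_r+1}{M+1}$. Adding the two bounds proves (a).

\textbf{Part (b).} Let $Y_t=M-M(t)$ be the number of future bookings. By Lemma~\ref{lem:identity}, given the history up to time $t$, this segment goes on to book $\ell$ with probability $N(t)x^g_{\ell r}$. So whenever $N(t)>0$, the total rate $x^g$ is the conditional expectation of $Y_t/N(t)$. By Jensen's inequality, $\E\psi(x^g)\le\E\psi(Y_t/N(t))$.

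Put $s=N(t)/n$. By Lemma~\ref{lem:identity}, given $M$, the variable $Y_t$ is binomial with parameters $(M,s)$. If $M=0$, both $\psi(Y_t/N(t))$ and $\Psi(M)$ vanish. If $M\ge1$, apply \eqref{eq:smooth} at $z=M/n$ and change variables from $t$ to $s$:
\[
\int_0^1\rho\,\E\Big[\psi\Big(\frac{Y_t}{N(t)}\Big)\,\Big|\,M\Big]dt\le\Psi(M)+\kappa\int_0^1\E_{Y\sim\mathrm{Bin}(M,s)}\Big[Y\ln\frac{Y}{Ms}\Big]\frac{ds}s .
\]
For $1\le j\le M$, we have $\int_0^1\binom Mjs^{j-1}(1-s)^{M-j}ds=1/j$. The last integral therefore equals
\[
\sum_{j=1}^M\ln j-\int_0^1M\ln(Ms)\,ds=\ln M!-M\ln M+M\le1+\tfrac12\ln M,
\]
by Stirling's bound. Since $M\le L_r$, this proves (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:implement}}

\begin{proof}
\textbf{Step 1 (Range).} Split \eqref{eq:Z} according to $\sigma(\ell)$, and use the bounds on the increments of $C$ and $g$. For every $N\ge0$ this gives
\begin{equation}\label{eq:range}
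e^{-a_\ell}\le\frac{Z(S,m;N)}{Z(S-\ell,m+\mathbf 1_r;N)}\le e^{\Theta}\Big(1+\sum_{r'}N_{r'}w_{\ell r'}\Big).
\end{equation}
So $y_{\ell r}=\ln(x^g_{\ell r}/w_{\ell r})$ always lies in $[-P,P]$, for a known and polynomially bounded $P$.

\textbf{Step 2 (Time grid).} Fix $\delta\in(0,1)$ and let $\zeta=\delta/\sum_{\ell,r}w_{\ell r}e^{a_\ell}$. The grid contains time $0$. For each $r$, it also contains the first times at which $N_r(t)$ reaches the levels $n_re^{-j\delta/L}$, $j=1,2,\dots$, down to the first level below $\zeta$. The grid has polynomial size.

Let $t'$ be the last grid time not after $t$, and put $\hat N_r=N_r(t')+\zeta$. Then $N_r(t)\le\hat N_r\le e^{\delta/L}N_r(t)+2\zeta$. Now $Z$ is a polynomial in $N$ of degree at most $L$ with nonnegative coefficients. Also $\sum_r\partial\ln Z/\partial N_r\le\delta/\zeta$, by \eqref{eq:deriv} and \eqref{eq:range}. Hence
\[
0\le\ln Z(S,m;\hat N)-\ln Z_t(S,m)\le3\delta .
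\]

At each grid time and after each booking, estimate the at most $LR+1$ required values of $Z(\cdot,\cdot;\hat N)$ within a factor $e^{\pm\delta}$. Choose the confidence so that the probability of any failure over the horizon is at most $\delta$. Form the corresponding estimates $\hat y_{\ell r}$, clip them to $[-P,P]$, and use $\hat x_{\ell r}=w_{\ell r}e^{\hat y_{\ell r}}$ until the next update. If no estimate fails, then $|\hat y_{\ell r}-y_{\ell r}|\le5\delta$ at all times.

\textbf{Step 3 (Cost).} For either control, $J$ is the expectation of $C(S_1)$ plus a charge of $\ln(x_{\ell r}/w_{\ell r})+\psi_r(x_r)/x_r$ at each booking. The function $\psi_r(x)/x$ and its derivative with respect to $\ln x$ both lie in $[0,\Theta]$. So the total on any path is at most $L(P+\Theta+A_{\max})$ in absolute value. On a common path with no failure, the two totals differ by at most $5\delta(1+\Theta)L$.

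Couple the two processes so that they book together at the smaller of their two rates. While they agree and no estimate has failed, they separate at a rate at most $e^{5\delta}-1$ times the total Gibbs booking rate. The integral of the latter has mean at most $L$. So they fail or separate with probability at most $\delta+(e^{5\delta}-1)L$. Altogether $|J(\hat x)-J(x^g)|$ is at most $\delta$ times a polynomial, and an inverse-polynomial $\delta$ suffices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Step 1 (Regret for fixed $\theta$).} Write $\bar m=\bar m(\theta)$, which is positive. By Lemma~\ref{lem:identity}, the unbooked set $X$ under $x^\theta$ has the law in Lemma~\ref{lem:chain}, with $S=\L$ and $v=v(0)$. Given $X$, each booked load independently belongs to segment $r$ with probability $\alpha_\ell=n_rw_{\ell r}e^{-1-\theta_r}/v_\ell$. Set $\alpha_\ell=0$ if $v_\ell=0$. The law of total variance and Lemma~\ref{lem:chain}(b) give
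\[
\Var M_r\le\sum_\ell\Pr(\ell\notin X)\big[\alpha_\ell(1-\alpha_\ell)+e^{A_{\max}}\alpha_\ell^2\big]\le e^{A_{\max}}\bar m_r .
\]
By \eqref{eq:smooth} and $D(x\|z)\le(x-z)^2/z$,
\[
\E\Psi_r(M_r)\le\Psi_r(\bar m_r)+\kappa_r\frac{\Var M_r}{\bar m_r}\le\Psi_r(\bar m_r)+\kappa_re^{A_{\max}}.
\]
Define $\gap(\theta)=\sum_r[\Psi_r(\bar m_r)+\Psi_r^*(\theta_r)-\theta_r\bar m_r]$. Combining the last display with \eqref{eq:identity}, Lemma~\ref{lem:count}(b) and \eqref{eq:dual} yields
\begin{equation}\label{eq:fixedtheta}
J(x^\theta)-\opt\le\gap(\theta)+\sum_r\kappa_r\Big(\frac12\ln L_r+1+e^{A_{\max}}\Big).
\end{equation}

\textbf{Step 2 (Closing the gap).} Write $\ln Z^\theta=F(\theta)+\sum_r\Psi_r^*(\theta_r)$. The function $F$ has gradient $-\bar m(\theta)$, and its Hessian is the covariance matrix of $M$. Since $\sum_rM_r\le L$, its second derivative along any direction of sup-norm at most $\Theta$ is at most $L^2\Theta^2$. Also $F(\theta)\ge F(0)-L\Theta$ and $\Psi_r^*\ge0=\Psi_r^*(0)$. So $\ln Z^\theta$ can fall by at most $L\Theta$ from its initial value.

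In iteration $j$, let $\hat\theta_r=\Psi_r'(\hat m_r)$ and $\bar m=\bar m(\theta^j)$. Since $\Psi_r'$ takes values in $[0,\Theta]$,
\[
\hat\theta_r\bar m_r-\Psi_r^*(\hat\theta_r)=\Psi_r(\hat m_r)+\hat\theta_r(\bar m_r-\hat m_r)\ge\Psi_r(\bar m_r)-\Theta|\bar m_r-\hat m_r| .
\]
Taylor's theorem for $F$ and convexity of $\Psi_r^*$ now give
\[
\ln Z^{\theta^{j+1}}\le\ln Z^{\theta^j}-s\gap(\theta^j)+s\Theta\|\bar m-\hat m\|_1+\tfrac12s^2L^2\Theta^2 .
\]
Sum over $j$ and divide by $sI=\sqrt I$. For the randomly chosen iterate,
\[
\E\gap(\theta)\le\frac{L\Theta+L^2\Theta^2/2}{\sqrt I}+\Theta\max_j\E\|\bar m(\theta^j)-\hat m\|_1 .
\]
By \eqref{eq:shadow} and Lemma~\ref{lem:chain}(a), each $\bar m_r\in[0,L]$ can be estimated with inverse-polynomial relative error and failure probability. We clip the estimate to $[0,L]$. Hence a polynomial $I$ and polynomial work per iteration give $\E\gap(\theta)\le\epsilon/2$.

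\textbf{Step 3 (Putting everything together).} For affine $g$, the sum \eqref{eq:Z} is a known multiple of $W(S,v)$, with $v_\ell=\sum_rN_rw_{\ell r}e^{-1-\theta_r}$. So Lemma~\ref{lem:chain}(a) supplies the FPRAS required by Lemma~\ref{lem:implement}, which we apply with tolerance $\epsilon/2$. Lemma~\ref{lem:relax} converts the resulting control into a policy. Taking expectations in \eqref{eq:fixedtheta} and restoring the unit $1/k$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Take $g=\Psi$. By \eqref{eq:identity} and Lemmas~\ref{lem:relax} and~\ref{lem:count},
\[
\opt\ge-\ln Z^\Psi-\sum_r\kappa_r\big(\tfrac32\ln L_r+2\big),\qquad
J(x^\Psi)\le-\ln Z^\Psi+\sum_r\kappa_r\big(\tfrac12\ln L_r+1\big).
\]
The increments of $\Psi_r$ lie in $[0,\Theta_r]$. By Lemmas~\ref{lem:implement} and~\ref{lem:relax}, it remains to give an FPRAS for \eqref{eq:Z} that uses the oracle.

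The oracle decides every problem in NP, so it also finds the final assignment. With such an oracle, the hashing method of \citet{Stock} is an FPRAS for the size of any set of strings of a given polynomial length whose membership has polynomial-time verifiable witnesses. Indeed, the method only asks whether the set has elements with a prescribed hash value, which is an NP question.

For an outcome $\sigma$ and an assignment $\mathbf A=(A_1,\dots,A_B)\in\A^B$, let $G(\sigma,\mathbf A)$ be the term of $\sigma$ in \eqref{eq:Z}, with $C$ replaced by the cost of $\mathbf A$. Then $Z=\sum_\sigma\max_{\mathbf A}G(\sigma,\mathbf A)$. The nonzero values of $G$ lie in $[2^{-p},2^p]$ for a polynomially bounded $p$. So we can compute in polynomial time an integer $\tilde G$ within a factor $1\pm\delta$ of $2^{p+1}G/\delta$. The set
\[
\{(\sigma,j):\ 1\le j\le\tilde G(\sigma,\mathbf A)\text{ for some }\mathbf A\}
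\]
has verifiable witnesses, and its size is $(1\pm\delta)2^{p+1}Z/\delta$. Estimating its size estimates $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
There is a constant $\epsilon_0>0$ such that approximating minimum vertex cover in cubic graphs within $1+\epsilon_0$ is NP-hard \citep{AK}. Fix a rational $\delta$ with $0<\delta<\min\{1/10,\epsilon_0/100\}$.

\textbf{Step 1 (Contracts).} Take a cubic graph with $n$ vertices and edge set $E$. Create an outbound load for each vertex and a return load for each edge, and let them be compatible when incident. Add $n$ loads that have no compatible partner and attract no carrier. Set $B=n$. Then $L=7n/2$.

Suppose the vertex loads $U$ and the edge loads $Y$ remain, and let $\mat(U,Y)$ be the size of a maximum matching between them. The contracts can cover exactly $n+\mat(U,Y)$ loads, so the terminal cost is $|U|+|Y|-\mat(U,Y)$. Let $E(U)$ be the set of edges that meet $U$, and let $Q(Y)$ count the pairs of adjacent edges in $Y$. Deleting one edge from each such pair leaves disjoint edges, so
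\begin{equation}\label{eq:sandwich}
|Y\cap E(U)|-Q(Y)\le\mat(U,Y)\le|Y\cap E(U)| .
\end{equation}
The graph has $3n$ pairs of adjacent edges.

\textbf{Step 2 (Edge loads).} Vertex loads will be bookable only before time $1/2$. Let $V(U)$ be the optimal remaining cost at that time. We claim that, for a constant $\xi\ge\delta$ and some $V_0$ that does not depend on $U$,
\begin{equation}\label{eq:V}
0\le V(U)-\big(V_0+|U|-\xi|E(U)|\big)\le3e^2\delta^2n .
\end{equation}

In case (i), a segment with sensitivity $1$ visits after time $1/2$, with $n_rw_{\ell r}=1/\delta$ for each edge load. By Lemma~\ref{lem:identity},
\[
V(U)=|U|+|E|\ln(e\delta)-\ln\sum_{Y\subseteq E}\delta^{|Y|}e^{\mat(U,Y)}.
\]
If $\mat(U,Y)$ is replaced by $|Y\cap E(U)|$, the sum becomes $(1+\delta)^{|E|}e^{\xi|E(U)|}$, where $\xi=\ln\frac{1+e\delta}{1+\delta}\ge\delta$. The terms of this larger sum define a product law in which each edge appears with probability at most $e\delta$. By \eqref{eq:sandwich} and Jensen's inequality, the replacement raises the logarithm by at most $\E Q(Y)\le3e^2\delta^2n$. This proves \eqref{eq:V}.

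In case (ii), edge loads attract no carrier, and each is cancelled with probability $1-\delta$. No other load is cancelled. Taking expectations in \eqref{eq:sandwich} gives \eqref{eq:V} with $\xi=\delta$.

\textbf{Step 3 (Vertex loads).} A segment with sensitivity $K=\delta^{-2}$ visits before time $1/2$ and is attracted only to vertex loads. Choose its common attraction so that $v=n_rw_{\ell r}/e$ satisfies $1\le ve^{K(1-\xi)}\le2$. By Lemma~\ref{lem:identity}, for any function $f$, the minimum expectation of the payments to this segment plus $f(U)$ is
\[
-\frac1K\ln\sum_Uv^{n-|U|}e^{-Kf(U)} .
\]
Taking $f(U)=-(1-\xi)(n-|U|)$ shows that every policy pays this segment at least $(1-\xi)\E(n-|U|)-\delta^2n\ln3$ in expectation. Taking $f=V$ and keeping the largest term shows that $\opt\le\min_U\{(1-\xi)(n-|U|)+V(U)\}$.

\textbf{Step 4 (Recovering a cover).} Let $\tau(U)=|U|+|E\setminus E(U)|$. Adding one endpoint of each uncovered edge turns $U$ into a vertex cover of size at most $\tau(U)$. So $\tau^*=\min_U\tau(U)$ is the vertex cover number, and $\tau^*\ge|E|/3=n/2$. Up to an additive constant, $(1-\xi)(n-|U|)+|U|-\xi|E(U)|$ equals $\xi\tau(U)$. By \eqref{eq:V} and Step~3, every policy satisfies
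\[
\alg-\opt\ge\delta\big(\E\tau(U)-\tau^*\big)-24\delta^2n .
\]
Put $c=2\delta^2/7$. Regret at most $cL=\delta^2n$ implies $\E\tau(U)-\tau^*\le25\delta n\le50\delta\tau^*$. By Markov's inequality, simulating the policy until time $1/2$ finds a vertex cover of size at most $(1+100\delta)\tau^*$ with probability at least $1/2$. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Missing Proofs for Section~\ref{sec:warmup}}

\begin{proof}[Proof of Proposition~\ref{prop:decoupled}]
Let $n=L/2$, so that $B=n/2$. Let $F_1$ count the pairs with at least one unbooked load, and let $F_2$ count the pairs with two. There are $F_1+F_2$ unbooked loads, and the contracts cover $\min\{B,F_1\}+\min\{B,F_2\}$ of them. Hence
\[
C=C_0+20(B-F_1)^++20(F_2-B)^+,\qquad\text{where }C_0=20(F_1-B).
\]

\textbf{Step 1 (Upper bound on $\opt$).} Run the Gibbs control for the terminal cost $C_0$, with $g=0$. In \eqref{eq:Z} each booked load has weight $v=e^{-10}$, so
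\[
Z^0=e^{10n}\big(v^2+2ve^{-20}+e^{-20}\big)^n=e^{-10n}(2+2v)^n .
\]
By Lemma~\ref{lem:identity}, the pairs are independent. Each is entirely booked with probability $1/(2+2v)$, and entirely unbooked with the same probability. So $\E F_2\le B\le\E F_1$, and both variables have standard deviation at most $\sqrt n/2$. Therefore
\[
\opt\le-\ln Z^0+20\sqrt n\le(10-\ln2)n+20\sqrt n .
\]

\textbf{Step 2 (Lower bound for decoupled policies).} Under a decoupled policy, loads are booked independently. Consider a load that is booked with probability $y$. Apply Lemma~\ref{lem:identity} to this load alone, with terminal cost $\lambda\in\R$ if it is unbooked. Its expected payment is at least
\[
\sup_\lambda\big\{-\ln(v+e^{-\lambda})-\lambda(1-y)\big\}=10y-H(y),
\]
where $H$ is the binary entropy in nats.

Now consider a pair with booking probabilities $y$ and $y'$, and let $d=y+y'-2yy'$. Its payments and its share of $\E C_0$ add up to at least
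\[
10(y+y')-H(y)-H(y')+20(1-yy')-10=10+\big(5d-H(y)\big)+\big(5d-H(y')\big).
\]
Since $d$ is a convex combination of $y$ and $1-y$, we have $d\ge z:=\min\{y,1-y\}$. Hence $H(y)-5d\le H(z)-5z\le\ln(1+e^{-5})$, and the same holds for $y'$. As $C\ge C_0$, the policy costs at least $\big(10-2\ln(1+e^{-5})\big)n$.

Subtracting the bound of Step~1, the regret is at least $0.679n-20\sqrt n\ge L/3-15\sqrt L$.
\end{proof}

\end{document}
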